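\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large A short proof of Uchiyama's theorem on\\
the potential function and ladder heights\\[1mm]
of a recurrent random walk on $\Z$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm

\begin{abstract}
For an irreducible recurrent random walk on the integers, Uchiyama computed the mean of the potential function $a(x)$ at the first entrance into a half-line, and compared $a(x)$ with the renewal function of the descending ladder heights. We give a short proof of this theorem. The pole of the Green function of $\Z\setminus\{0\}$ is sent to infinity, and the limit is justified by placing the pole at whichever of the points $\pm n$ gives $a$ the larger value. We also derive the resulting estimates of $a(x)$ and the criterion for its boundedness on a half-line.%
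\footnote{{\it key words}: potential function; Green function; ladder height; recurrent random walk; infinite variance}
\end{abstract}

\vskip6mm

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent integer-valued random variables with a common law $p(x)=P[X=x]$, and put $S_n=S_0+X_1+\cdots+X_n$. Our only standing assumption is that this walk is \textit{irreducible} on $\Z$ and \textit{recurrent}. We write $P_x$ and $E_x$ when $S_0=x$, put $\sigma^2=EX^2\leq\infty$, and agree that $1/\infty=0$. For a set $B$ let $\sigma_B=\inf\{n\geq1:S_n\in B\}$, and let $T=\sigma_{(-\infty,0]}$. The variables
\[
Z=S_{\sigma_{[1,\infty)}}\quad\mbox{and}\quad D=-S_T \qquad (S_0=0)
\]
are the strictly ascending ladder height and the modulus of the weakly descending one. The potential function is
\[
a(x)=\sum_{n=0}^\infty\big(P_0[S_n=0]-P_0[S_n=-x]\big).
\]

The general theory of $a(x)$ is due to Spitzer \cite[Chapter 7]{S}. It gives $a(x)\sim|x|/\sigma^2$ if $\sigma^2<\infty$, but only $a(x)=o(|x|)$ otherwise. For centred walks of infinite variance, sharper bounds are found by Fourier analysis in \cite{Upot}. Without any moment assumption, Uchiyama \cite{U} proved that
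\begin{equation}\label{intro}
a(x)-E_x[a(S_T)]=Af(x)/EZ\qquad(x\geq1),
\end{equation}
where $f$ is the renewal function of $D$ shifted by one, and $A$ equals $1/2$ if $\sigma^2<\infty$ and $1$ if $\sigma^2=\infty$. He used this to decide when $a$ is bounded on a half-line, a question left open in \cite{S}.

The proof of his main theorem (Theorem \ref{thm1} below), which is the only earlier proof we know of, passes through nine lemmas \cite[Lemmas 3.1--3.5, 3.7--3.9, 4.1]{U}. The left side of (\ref{intro}) is recognized as a multiple of $f$ by the uniqueness of positive harmonic functions on the half-line. The multiple is then found from the growth of $a(x)/f(x)$, by two different methods. For $EZ=\infty$ the iterates of the transition operator on $a$ and on an extension of $f$ are compared, using a ratio limit theorem and the existence of $\lim a(-x)$. For $EZ<\infty$ the limit of $a(-x)/a(x)$ is found first, and two Green functions are then compared on the diagonal.

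In this paper we obtain (\ref{intro}) directly and read off the asymptotic statements afterwards. We decompose the Green function of $\Z\setminus\{0\}$ at time $T$ and let its pole $y$ tend to infinity. This scheme is a familiar one: see \cite[Section 30]{S} for finite sets, \cite[Section 2]{Ufin} for the half-line when $\sigma^2<\infty$, and \cite{IL} for a quadrant. A version of it, with Fatou's lemma, also occurs in \cite[Lemma 6.2]{U}, where (\ref{intro}) is already available and is used to identify the limit. What has to be supplied when $\sigma^2=\infty$ is an integrable majorant. Our observation is that $2a(S_T)$ is one as long as $a(-y)\leq a(y)$, that this holds for at least one of $y=n$ and $y=-n$, and that \textit{it is not necessary to know for which}. One argument then covers both $EZ<\infty$ and $EZ=\infty$. The uniqueness theorem, the ratio limit theorem, the existence of $\lim a(-x)$ and the comparison on the diagonal are not needed for it.

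\section{Statements of results}

Let $u$ and $v$ be the renewal sequences of $Z$ and $D$:
\[
u(x)=\sum_{n=0}^\infty P[Z_1+\cdots+Z_n=x],\qquad v(x)=\sum_{n=0}^\infty P[D_1+\cdots+D_n=x]\qquad(x\geq0),
\]
where the $Z_i$ and the $D_i$ are independent copies of $Z$ and $D$. Put
\[
f(x)=v(0)+\cdots+v(x-1)\quad(x\geq1),\qquad f(x)=P[Z>-x]\quad(x\leq0).
\]
Then $u\leq1$, and $1\leq f(x)\uparrow\infty$ for $1\leq x\uparrow\infty$. Finally, for $x,y\in\Z$ let
\[
g_B(x,y)=\sum_{n=0}^\infty P_x[S_n=y,\ n<\sigma_B],\qquad G(x,y)=g_{(-\infty,0]}(x,y).
\]
The limit $G(x,\infty)=\lim_{y\to+\infty}G(x,y)$ exists and equals $f(x)/EZ$ (Lemma \ref{lemG}). The following two results are Theorems 1 and 2 of \cite{U}, where $f$ is called $f_r$ and $E_x[\varphi(S_T)]$ is written $H^x_{(-\infty,0]}\{\varphi\}$.

\begin{theorem}\label{thm1}
Let $A=1/2$ if $\sigma^2<\infty$ and $A=1$ if $\sigma^2=\infty$.

{\rm (i)} For every $x$ and $y$ in $\Z$,
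\begin{equation}\label{main}
G(x,y)+a(x-y)-E_x[a(S_T-y)]=A\,G(x,\infty).
\end{equation}

{\rm (ii)} Suppose $EZ<\infty$. As $x\to\infty$, the ratio $a(x)/f(x)$ tends to $A/EZ$, while $a(-x)/a(x)$ tends to $0$ if $\sigma^2=\infty$ and to $1$ if $\sigma^2<\infty$. Moreover
\begin{equation}\label{sum}
\sum_{x=0}^\infty a(-x)P[\,|X|>x]<\infty.
\end{equation}

{\rm (iii)} Suppose $EZ=\infty$. Then $\liminf_{x\to\infty}a(x)/f(x)=0$.
\end{theorem}

For the second theorem put $m_-(x)=\int_0^x dt\int_t^\infty P[X<-s]\,ds$.

\begin{theorem}\label{thm2}
{\rm (i)} Suppose $EZ<\infty=\sigma^2$. Then
\begin{equation}\label{right}
1\leq\liminf_{x\to\infty}\frac{a(x)m_-(x)}{x}\leq\limsup_{x\to\infty}\frac{a(x)m_-(x)}{x}\leq2,
\end{equation}
and
\begin{equation}\label{left}
a(-x)\sim\frac1{EZ}\sum_{k=1}^\infty P[k<Z\leq k+x]\,a(k)\qquad(x\to\infty),
\end{equation}
except that both sides of {\rm (\ref{left})} vanish for all $x\geq1$ if $P[X\geq2]=0$.

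{\rm (ii)} Suppose $EZ=\infty$. Then $a(-x)\to\infty$ as $x\to\infty$.

{\rm (iii)} Suppose $EZ<\infty=\sigma^2$. There is a constant $C>1$ such that
\begin{equation}\label{order}
C^{-1}a(-x)\leq\sum_{w=1}^x\sum_{z=1}^\infty p(w+z)\Big[\frac{z}{m_-(z)}\Big]^2\leq Ca(-x)\qquad(x\geq1).
\end{equation}
As $x\to\infty$, $a(-x)$ tends to $\sum_{k\geq1}a(k)P[Z>k]/EZ$, the mean of $a$ under the limiting overshoot distribution. This limit is finite if and only if $\int_1^\infty[t/m_-(t)]^2P[X>t]\,dt<\infty$.
\end{theorem}

\begin{remark}
Two slips in the statements of the arXiv text of \cite{U} are corrected above.

(a) The relation $a(-x)/a(x)\to0$ is printed there without the condition $\sigma^2=\infty$. That condition is assumed in its proof \cite[Lemma 3.7]{U} and is plainly necessary.

(b) The hypothesis of Theorem \ref{thm2}(iii) is printed as $\sigma^2=\infty=EZ$, whereas the proof assumes $EZ<\infty$, as we do. With the printed hypothesis (\ref{order}) fails: if $\sigma^2=\infty$ and $P[X\leq-2]=0$, then $m_-$ is bounded and the double sum diverges.
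\end{remark}

Section 3 states the classical results on which we rely and draws two elementary lemmas from them. Theorem \ref{thm1} is proved in Section 4, and Theorem \ref{thm2} is deduced from it in Section 5. No result of \cite{U} is assumed.

\section{Preliminary lemmas}

We take two groups of textbook facts for granted; both are also used in \cite{U}. The first belongs to fluctuation theory \cite[Sections 18, 19]{S}, \cite[Sections XI.1, XII.1--3]{F}.

\vskip2mm\noindent
{\bf Theorem A.} \textit{One has $u(y)\to1/EZ$ as $y\to\infty$, and for $x,y\geq1$,}
\begin{equation}\label{Guv}
G(x,y)=\sum_{z=1}^{x\wedge y}v(x-z)u(y-z),\qquad E_x[f(S_1);\,S_1\geq1]=f(x).
\end{equation}
\textit{The laws of the ladder heights satisfy}
\begin{equation}\label{dual}
P[Z=k]=\sum_{j=0}^\infty v(j)p(j+k)\quad(k\geq1),\qquad
P[D=k]=\sum_{j=0}^\infty u(j)p(-j-k)\quad(k\geq0).
\end{equation}

The first assertion is the renewal theorem. It applies because $P[Z=1]>0$, as one sees by arranging the steps of a path from $0$ to $1$ in increasing order.

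The second group is taken from \cite[Sections 28--30]{S}. With $\delta$ the Kronecker symbol, put
\[
a^\dagger(x)=a(x)+\delta(x,0),\qquad g(x,y)=a(x)+a(-y)-a(x-y).
\]

\noindent
{\bf Theorem B.} \textit{The series defining $a$ converges, $a\geq0=a(0)$, and $E_x[a(S_1)]=a^\dagger(x)$ for all $x$. For $x\neq0$ and all $y$, $g_{\{0\}}(x,y)=g(x,y)$. Finally,}
\begin{equation}\label{incr}
a(x+1)-a(x)\to\pm1/\sigma^2\quad\mbox{\it and}\quad a(x)+a(-x)\to\infty\qquad(x\to\pm\infty).
\end{equation}

In particular $g\geq0$, $g(0,y)=g(x,0)=0$, and $a(y)+a(-y)=g(y,y)\geq1$ for $y\neq0$. By (\ref{incr}), for each $z$,
\begin{equation}\label{glim}
g(z,y)\to a(z)\pm z/\sigma^2\qquad(y\to\pm\infty).
\end{equation}

\begin{lemma}\label{lemG}
For every $x\in\Z$, $G(x,y)$ tends to $0$ as $y\to-\infty$ and to $f(x)/EZ$ as $y\to+\infty$. Also $G(x,y)\leq f(x)$ for $x\geq1$, and $\sum_{z\geq1}f(z)P[X\geq z]=EZ$.
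\end{lemma}

\begin{proof}
For $y\leq0$ we have $G(x,y)=\delta(x,y)$. The other claims about $G(x,y)$ with $x\geq1$ follow from (\ref{Guv}). Summing the first identity of (\ref{dual}) over $k>-x$ gives
\[
f(x)=\sum_{z\geq1}p(z-x)f(z)\qquad(x\leq0),
\]
and a further summation over $x\leq 0$ gives the formula for $EZ$. For $x\leq0<y$ we have $G(x,y)=\sum_{z\geq1}p(z-x)G(z,y)$, which therefore tends to $f(x)/EZ$ by dominated convergence.
\end{proof}

The next lemma records what optional stopping and the strong Markov property say about $a$ and $g$. These relations also appear in \cite[Section 3]{U}; see Lemmas 3.2 and 3.3 there.

\begin{lemma}\label{lemg}
Let $x,y,z\in\Z$, $n\geq1$ and $0\in B$. Then
\begin{gather}
E_x[a(S_{\sigma_B})]\leq E_x[a(S_{n\wedge\sigma_B})]=a^\dagger(x),\label{stop}\\
g(x,y)+\delta(x,0)=G(x,y)+E_x[g(S_T,y)],\label{dec}\\
a(y)\,g(z,y)\leq[a(y)+a(-y)]\,a(z).\label{dom}
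\end{gather}
\end{lemma}

\begin{proof}
The equality in (\ref{stop}) follows from Theorem B by induction on $n$, because $S_n\neq0$ when $1\leq n<\sigma_B$. The inequality follows by Fatou's lemma.

The left side of (\ref{dec}) is $g_{\{0\}}(x,y)$. For $x\neq0$ this is part of Theorem B, and
\[
g_{\{0\}}(0,y)=\delta(0,y)+E_0[g(S_1,y)]=\delta(0,y)+1+a(-y)-a^\dagger(-y)=1.
\]
Since $T\leq\sigma_{\{0\}}$ and $g(0,y)=0$, we obtain (\ref{dec}) by counting separately the visits to $y$ made before $T$ and those made from $T$ on.

Inequality (\ref{dom}) is trivial unless $0,y,z$ are distinct. If they are, then $g(z,y)=q\,g(y,y)$ with $q=P_z[\sigma_{\{y\}}<\sigma_{\{0\}}]$, and $q\,a(y)\leq a(z)$ by (\ref{stop}) with $B=\{0,y\}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\textit{Proof of} (i). By (\ref{stop}) the variable $a(S_T)$ is integrable. Put
\[
h(x)=a^\dagger(x)-E_x[a(S_T)].
\]
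Substituting the definition of $g$ into (\ref{dec}) shows that the left side of (\ref{main}) equals $h(x)$ for every $y$. It remains to prove that $h(x)=A\,G(x,\infty)$.

Call a sequence $(y_n)$ of non-zero integers \textit{admissible} if $|y_n|\to\infty$ and $a(-y_n)\leq Ca(y_n)$ for some constant $C$. For such a sequence $a(y_n)>0$, and (\ref{dom}) gives
\[
0\leq g(S_T,y_n)\leq(1+C)\,a(S_T).
\]
Thus dominated convergence applies to the expectation in (\ref{dec}) along any admissible sequence. An admissible sequence always exists: let $y_n$ be whichever of $n$ and $-n$ gives $a$ the larger value (either one in case of a tie).

Let $\sigma^2=\infty$. By (\ref{glim}), $g(z,y)\to a(z)$ as $|y|\to\infty$. Hence (\ref{dec}) yields
\begin{equation}\label{key}
h(x)=\lim_{n\to\infty}G(x,y_n)\qquad\mbox{for every admissible sequence $(y_n)$}.
\end{equation}
The limits of $G(x,\cdot)$ at $-\infty$ and $+\infty$ are $0$ and $G(x,\infty)$, so $h(x)\leq G(x,\infty)$. On the other hand, letting $y\to+\infty$ in (\ref{dec}) and using Fatou's lemma, we get $a^\dagger(x)\geq G(x,\infty)+E_x[a(S_T)]$, which is the opposite inequality.

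Let $\sigma^2<\infty$. Then $a(\pm n)\sim n/\sigma^2$, so both $(n)$ and $(-n)$ are admissible. Add the equations (\ref{dec}) for $y=n$ and $y=-n$. Since $g(z,n)+g(z,-n)\to2a(z)$, the limit of the sum reads $2h(x)=G(x,\infty)$.

\vskip2mm
\textit{Proof of} (ii). By (i),
\begin{equation}\label{af}
a(x)=Af(x)/EZ+E_x[a(S_T)]>0\qquad(x\geq1).
\end{equation}
If $\sigma^2<\infty$, then $a(-x)/a(x)\to1$ by (\ref{incr}). If $\sigma^2=\infty$ and $a(-x)/a(x)$ did not tend to zero, some admissible sequence would tend to $-\infty$. Then (\ref{key}) would give $h(1)=0$, whereas $h(1)=f(1)/EZ>0$.

The last term of (\ref{af}) is estimated as in \cite[Lemma 3.8]{U}. Summing over the position at time $T-1$, we have for $x\geq1$
\[
E_x[a(S_T)]=\sum_{z\geq1}G(x,z)\beta(z),\qquad\mbox{where}\quad\beta(z)=\sum_{y\leq0}p(y-z)a(y)\leq a(z).
\]
The series converges for $x=1$ and $G(1,\infty)>0$, so that
\[
\sum_{x\geq0}a(-x)P[X<-x]=\sum_{z\geq1}\beta(z)<\infty.
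\]
This is one half of (\ref{sum}). The ratio $G(x,z)/f(x)$ is at most $1$, and it tends to $0$ as $x\to\infty$ because $G(x,z)\leq G(z,z)$. By dominated convergence $E_x[a(S_T)]=o(f(x))$, and (\ref{af}) gives $a(x)/f(x)\to A/EZ$. In particular $a(-x)=O(f(x))$, so the other half of (\ref{sum}) follows from $\sum_{x\geq1}f(x)P[X\geq x]=EZ$.

\vskip2mm
\textit{Proof of} (iii). Suppose the lower limit is positive. Then $a\geq\ep f-C$ on $[1,\infty)$ for some positive constants $\ep$ and $C$. By (\ref{Guv}), $E_1[f(S_n);\,T>n]=f(1)$, so (\ref{stop}) gives
\[
a(1)=E_1[a(S_{n\wedge T})]\geq E_1[a(S_T);\,T\leq n]+\ep f(1)-CP_1[T>n].
\]
Letting $n\to\infty$ we find $h(1)\geq\ep f(1)>0$. But $h(1)=0$ by (i), since $EZ=\infty$. \qed

\section{Proof of Theorem \ref{thm2}}

This deduction is included for completeness. It follows the lines of \cite[Lemmas 3.1, 3.6 and Section 5]{U}, with some abridgement. We write $\asymp$ between two quantities if each is at most a constant multiple of the other.

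\vskip2mm
\textit{Proof of} (i). For an integer $x\geq1$ put $\mu(x)=E[D\wedge x]$, and let $N$ be the first $n$ with $D_1+\cdots+D_n\geq x$. Then $EN=f(x)$ and $x\leq\sum_{i\leq N}(D_i\wedge x)\leq2x$. Wald's identity gives Erickson's inequality \cite[Lemma 1]{E}
\begin{equation}\label{wald}
x\leq f(x)\mu(x)\leq2x.
\end{equation}
By Theorem \ref{thm1} and (\ref{incr}), $f(x)\sim a(x)EZ=o(x)$. Hence $\mu(x)\to\infty$, that is, $ED=\infty$.

Since $E[X;X>0]\leq EZ<\infty$, recurrence forces $E|X|<\infty$. By (\ref{dual}),
\[
\mu(x)=\sum_{j\geq0}u(j)r_x(j),\qquad\mbox{where}\quad r_x(j)=\sum_{t=0}^{x-1}P[X<-t-j]\leq E|X|.
\]
Here $\sum_jr_x(j)=\sum_{t=0}^{x-1}\int_t^\infty P[X<-s]\,ds=m_-(x)+O(1)$. As $u(j)\to1/EZ$ and $\mu(x)\to\infty$, it follows that $\mu(x)\sim m_-(x)/EZ$. Thus $a(x)m_-(x)\sim f(x)\mu(x)$, and (\ref{wald}) gives (\ref{right}).

The walk $-S_n$ has potential function $a(-\,\cdot)$. Its strictly ascending ladder height is at least $D$, and so has infinite mean. Theorem \ref{thm1}(i), applied to this walk with $y=0$, gives $a(-x)=E_{-x}[a(S_{\sigma_{[0,\infty)}})]$ for $x\geq1$. Summing over the last negative ascending ladder point $-w$, we obtain
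\begin{equation}\label{conv}
a(-x)=\sum_{w=1}^xu(x-w)b(w),\qquad\mbox{where}\quad b(w)=\sum_{k\geq1}P[Z=w+k]\,a(k).
\end{equation}
If $P[X\geq2]=0$, then $Z=1$ and all members of (\ref{left}) and (\ref{order}) vanish. Otherwise $b(1)>0$ by (\ref{af}). Also $b(w)\to0$, because $a(k)=O(k)$ and $EZ<\infty$. Since $u(j)\to1/EZ$, (\ref{conv}) now gives
\begin{equation}\label{sumb}
a(-x)\sim\frac1{EZ}\sum_{w=1}^xb(w),
\end{equation}
which is (\ref{left}).

\vskip2mm
\textit{Proof of} (ii). In view of (\ref{incr}) we may assume $\sigma^2=\infty$. By Theorem \ref{thm1}(i), $a(x)=E_x[a(S_T)]\leq\sup_{y\geq0}a(-y)$ for $x\geq1$. As $a$ is unbounded, $\limsup_{y\to\infty}a(-y)=\infty$.

Suppose that $M=\liminf_{y\to\infty}a(-y)$ is finite. In (\ref{dom}) let $z\to-\infty$ along a sequence on which $a(z)\to M$. Since $g(z,y)\to a(-y)$, we get $a(y)a(-y)\leq M[a(y)+a(-y)]$, and hence $a(y)\wedge a(-y)\leq2M$ for all $y$. The increments of $a$ tend to zero, so there are arbitrarily large $y$ with $2M<a(-y)\leq2M+1$. For these $y$ we have $a(y)+a(-y)\leq4M+1$, contrary to (\ref{incr}).

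\vskip2mm
\textit{Proof of} (iii). We may assume $P[X\geq2]>0$. Then $a(-x)>0$ for every $x\geq1$. Indeed, $a$ is subadditive because $g\geq0$, so $a(-x)=0$ would give $a(-nx)=0$ for all $n\geq1$, contrary to (\ref{sumb}). Hence $a(-x)\asymp\sum_{w=1}^xb(w)$ for all $x\geq1$. By (\ref{dual}),
\[
b(w)=\sum_{z\geq1}p(w+z)\sum_{k=1}^zv(z-k)a(k).
\]
Theorem \ref{thm1}(ii), (\ref{af}) and (\ref{right}) give $a(k)\asymp f(k)\asymp k/m_-(k)$ for $k\geq1$. Moreover
\[
f(\lceil z/2\rceil)^2\leq\sum_{k=1}^zv(z-k)f(k)=\sum_{i,j\geq0,\ i+j<z}v(i)v(j)\leq f(z)^2,
\]
and $f(z)\leq4f(\lceil z/2\rceil)$ by (\ref{wald}). Therefore $b(w)\asymp\sum_{z\geq1}p(w+z)[z/m_-(z)]^2$, which proves (\ref{order}).

The value of $\lim a(-x)$ follows from (\ref{left}) by monotone convergence. By (\ref{order}) it is finite exactly when $\sum_{z\geq1}[z/m_-(z)]^2P[X>z]<\infty$. This is equivalent to the integral condition, since $m_-(z)\leq m_-(t)\leq2m_-(z)$ and $P[X>t]=P[X>z]$ for $z\leq t<z+1$. \qed

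\end{document}
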